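\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\idx}{ind}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
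\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Nearly bell-shaped sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a nonzero real sequence converges to zero at $\pm\infty$, then its $n$th iterated difference has at least $n$ sign changes. Kwaśnicki and Wszoła described the extremal case, that of bell-shaped sequences. For every $d$, we describe all sequences, one-sided or two-sided and of arbitrary sign, for which the number of sign changes never exceeds $n+d$. They are the convolutions of Pólya frequency sequences with sequences whose two tails, $d$ steps apart, are completely monotone up to sign. We obtain an exact formula for the limiting number of additional sign changes in terms of the generating function. We also prove that $n+o(n)$ sign changes force the generating function to be holomorphic in $\C\setminus[0,\infty)$, and we give a converse to this result. Neither $O(1)$ nor $o(n)$ can be relaxed.
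\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Bell-shaped functions are the nonnegative smooth functions which vanish at $\pm\infty$ and whose $n$th derivative has exactly $n$ sign changes for every $n$. Hirschman~\cite{hirschman} showed that they cannot have compact support. A large class of such functions was constructed by Kwaśnicki~\cite{kwasnicki}, and Kwaśnicki and Simon~\cite{ks} proved that there are no others.

Replacing derivatives by iterates of $\Delta a(k)=a(k+1)-a(k)$, one obtains \emph{bell-shaped sequences}. Kwaśnicki and Wszoła characterised them first in the one-sided case~\cite{kw}, and then in general~\cite{kw2}: a sequence is bell-shaped if and only if it is the convolution of a summable Pólya frequency sequence and a nonzero sequence $c$ such that $c(k)$ and $c(-k)$, $k\ge0$, are completely monotone and converge to zero. For later work, which links the bell shape to random walks and Poisson kernels, see~\cite{kwasnicki2,wszola,wszola2}.

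These theorems treat the case of equality in a general inequality. By a \emph{null sequence} we mean a real sequence $(a(k):k\in\Z)$, not identically zero, which converges to zero at $\pm\infty$. Let $S_n(a)$ be the number of sign changes of $\Delta^n a$. By the discrete Rolle theorem, $S_n(a)-n$ is nonnegative and nondecreasing in $n$. We call
\[
 \kappa(a)=\lim_{n\to\infty}\bigl(S_n(a)-n\bigr)\in\{0,1,2,\ldots,\infty\}
\]
the \emph{excess} of $a$, and we say that $a$ is \emph{nearly bell-shaped} if $\kappa(a)<\infty$. Thus, \cite{kw,kw2} describe the sequences with $\kappa(a)=0$. Our main result determines $\kappa(a)$ for every null sequence.

To state it, we need one definition. A \emph{rounding} of a Borel function $\ph$ is an integer-valued step function $\psi$ on $(0,\infty)$, with finitely many jumps in each compact subinterval, such that $\psi\le\ph\le\psi+1$ almost everywhere on $(0,\infty)$. We write $D_\psi(s)=\psi(s^-)-\psi(s^+)$ for the drop of $\psi$ at $s$, and we define
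\begin{equation}\label{eq:index}
 \idx\ph=\min_\psi\biggl(1+D_\psi(1)+\sum_{s\ne1,\ D_\psi(s)>0}2\Bigl\lceil\frac{D_\psi(s)}{2}\Bigr\rceil\biggr).
\end{equation}
The minimum is over all roundings of $\ph$, and it is infinite if there are none. For instance, a passage of $\ph$ from the interval $(j,j+1)$ down to $(j-1,j)$ at a point $s\ne1$ contributes $2$ to the index.

\begin{theorem}\label{thm:main}
For a null sequence $a$ and $d\in\N=\{0,1,2,\ldots\}$, the following are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{a} $\Delta^n a$ changes sign at most $n+d$ times for every $n$;
\item\label{b} $a=b*c$, where $b$ is a summable Pólya frequency sequence, $c$ is a null sequence, and each of $(c(-k):k\ge0)$ and $(c(d+k):k\ge0)$ is completely monotone up to sign;
\item\label{c} $\Delta a$ is summable, and for $|z|=1$, $\Im z>0$, the generating function $F(z)=\sum_k a(k)z^k$ is given by
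\begin{equation}\label{eq:main}
 F(z)=\prod_{j=1}^N(z-\zeta_j)(z-\overline{\zeta_j})\,
 \exp\biggl(\beta^+z+\frac{\beta^-}{z}+\gamma+\int_\R\Bigl(\frac1{s-z}-\frac s{1+s^2}\Bigr)\ph(s)ds\biggr),
\end{equation}
where $N\in\N$, $\Im\zeta_j>0$, $\beta^\pm\ge0$, $\gamma\in\R$, and:
\begin{itemize}
\item $\ph$ is integer-valued and nonincreasing on $(-\infty,0)$;
\item $\ph(s)/(1+s^2)$ is integrable over $\R$;
\item $2N+\idx\ph\le d$.
\end{itemize}
\end{enumerate}
If these conditions hold, then
\begin{equation}\label{eq:excess}
 \kappa(a)=2N+\idx\ph .
\end{equation}
Furthermore, a function $F$ of the form described in~\ref{c} comes from such a sequence if and only if
\begin{equation}\label{eq:regular}
 \lim_{t\to0^+}tF(e^{it})=0\qquad\text{and}\qquad\int_0^\pi|\Re F(e^{it})|dt<\infty .
\end{equation}
\end{theorem}

In~\ref{b}, the terms $c(1),\ldots,c(d-1)$ are arbitrary. For $d=0$ we recover the characterisation found in~\cite{kw,kw2}, which is not used in our proof. The result takes a simpler form for nonnegative sequences, and for \emph{one-sided} ones, that is, those which vanish for $k<0$.

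\begin{corollary}\label{cor:main}
Let $a$ be a null sequence and $d\in\N$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $a$ is one-sided, then $\kappa(a)\le d$ if and only if $a$ is the convolution of a one-sided summable Pólya frequency sequence and a one-sided null sequence which is completely monotone up to sign once its first $d$ terms are deleted.
\item If $a$ is nonnegative, then $\kappa(a)\le d$ if and only if $a$ is the convolution of a bell-shaped sequence and the coefficient sequence of a polynomial of degree at most $d$ which is nonnegative on $\R$.
\end{enumerate}
\end{corollary}

If $S_n(a)-n$ is allowed to grow, however slowly, then~\eqref{eq:main} can fail (Example~\ref{ex:slow}). Our second theorem identifies what survives as long as the growth is sublinear.

\begin{theorem}\label{thm:sub}
Let $a$ be a null sequence.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $S_n(a)=n+o(n)$, then the generating function of $a$ extends to a holomorphic function in $\C\setminus[0,\infty)$.
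\item Suppose that $a$ decays exponentially at $\pm\infty$, and let $\omega(k)=1/(1+|k|)$. Then the generating function of $a$ extends to a holomorphic function in $\C\setminus[0,\infty)$ if and only if $S_n(a+\lambda\omega)=n+o(n)$ for some $\lambda\in\R$. In this case the latter holds for almost every $\lambda$.
\end{enumerate}
\end{theorem}

For no $\eps>0$ can $o(n)$ be replaced by $\eps n$ in part~(i); see Example~\ref{ex:linear}.

\begin{remark}
The plan of factorising the approximations in a Post-type inversion formula and passing to the limit is taken from~\cite{ks,kw,kw2}, and it has its roots in~\cite{hirschman}. In those papers the $n$ sign changes are removed by a polynomial of degree $n$, a device which leaves no room for even one additional sign change. We reduce the problem to rational functions instead, and we collect the additional zeroes in a polynomial factor. The required compactness is provided by Lemma~\ref{lem:pf}, whose estimate is linear and so remains useful for unbounded excess. Theorem~\ref{thm:sub} is in the spirit of the theorem of Pólya and Wiener~\cite{pw} on derivatives of periodic functions. In its second part we count sign changes as zeroes of an interpolating function, as is customary in connection with Fabry's theorem; see~\cite{eremenko}.
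\end{remark}

\begin{remark}
Some restriction on the size of $a$ is necessary. If $|u(k)|<1$, then the one-sided sequence $3^k+u(k)$ has positive $n$th differences for $k\ge0$. Hence it satisfies $S_n\le n$, although $u$ is otherwise arbitrary.
\end{remark}

Section~\ref{sec:pre} collects the tools. In Section~\ref{sec:repr} we factorise the generating function of a nearly bell-shaped sequence, and in Section~\ref{sec:exp} we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Theorem~\ref{thm:sub} is proved in Section~\ref{sec:sub}, and Section~\ref{sec:examples} is devoted to examples.

\section{Preliminaries}
\label{sec:pre}

We write $\T$ for the unit circle, $\HH$ for the open upper half-plane, and $\Omega=\C\setminus[0,\infty)$. For $z\in\Omega$ we let
\[
 \varrho(z)=\frac{(1+|z|)^2}{\operatorname{dist}(z,[0,\infty))}.
\]
Then $\varrho(1/z)=\varrho(z)\ge\max\{4,|z|\}$, and $(1+s)/|s-z|\le\varrho(z)$ for all $s\ge0$. The letter $C$ denotes positive constants, which may vary from line to line.

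\subsection{Sequences and generating functions}

The number of sign changes of $a$, with zero terms ignored, is denoted by $S(a)$. It is convenient to use backward differences $\nabla a(k)=a(k)-a(k-1)$ and to write $a_n=\nabla^na$. Clearly, $S_n(a)=S(a_n)$. We denote by $[T]$ the coefficient sequence of a polynomial $T$, and by $\delta_j$ the indicator of $\{j\}$.

Let $a$ be a null sequence. If $a$ alternates in sign at $k_0<\ldots<k_r$, then $\nabla a$ alternates in sign at suitable points of $(-\infty,k_0],(k_0,k_1],\ldots,(k_r,\infty)$. This is the discrete Rolle theorem: $S(\nabla a)\ge S(a)+1$.

If $\nabla a$ is summable, then, by summation by parts, $F(z)=\sum_ka(k)z^k$ converges on $\T\setminus\{1\}$, and
\[
 \Phi(z):=(1-z)F(z)=\sum_k\nabla a(k)z^k .
\]
The function $\Phi$ is continuous on $\T$ and not identically zero, $\Phi(1)=0$, and $\Phi(\overline z)=\overline{\Phi(z)}$.

\begin{lemma}\label{lem:moments}
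Let $a$ be a null sequence such that all $S_n(a)$ are finite. Then for $n\ge1$,
\[
 \sum_k(1+|k|)^{n-1}|a_n(k)|<\infty,\qquad \sum_kk^ja_n(k)=0\quad(0\le j<n).
\]
The first sign of $a_n$ is that of $a$, and the last sign of $a_n$ is that of $(-1)^na$.
\end{lemma}

\begin{proof}
Each $a_j$ has constant sign near $-\infty$ and near $\infty$, and $a_j(k)=\sum_{i\le k}a_{j+1}(i)=-\sum_{i>k}a_{j+1}(i)$. This gives the assertion about signs. By iteration,
\[
 |a(k)|=\sum_{i\ge0}\binom{i+n-1}{n-1}|a_n(k-i)|
\]
for $k$ near $-\infty$. The same applies to the mirror image of $a$, and summability follows. Thus, the generating function $(1-z)^{n-1}\Phi(z)$ of $a_n$ is of class $C^{n-1}$ on $\T$. It is $o(|1-z|^{n-1})$ as $z\to1$, so its derivatives of order less than $n$ vanish at $1$.
\end{proof}

\subsection{Completely monotone sequences}

A sequence $(c(k):k\ge0)$ is \emph{completely monotone} if $(-1)^n\Delta^nc(k)\ge0$ for all $n,k\ge0$; we allow the zero sequence. By Hausdorff's theorem~\cite[Section~III.4]{widder}, this means that $c(k)=\int_{[0,1]}x^k\nu(dx)$ for a finite measure $\nu\ge0$.

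We say that a two-sided sequence $c$ \emph{has gap $d$ at $k_0$} if both $c(k_0-k)$ and $c(k_0+d+k)$, $k\ge0$, are completely monotone up to sign. Then $c$ also has every larger gap at $k_0$. If $d\ge1$, then $S(c)\le d$, because an alternating subsequence contains at most one term of each tail.

\begin{lemma}\label{lem:gap}
Let $T$ be a real polynomial of degree $r$ which changes sign neither on $[0,1]$ nor on $[1,\infty)$. If $c$ has gap $d$ at $k_0$, then $[T]*c$ has gap $d+r$ at $k_0$.
\end{lemma}

\begin{proof}
If $\nu^-$ and $\nu^+$ represent the two tails of $c$, then for $k\ge0$,
\begin{align}
 ([T]*c)(k_0-k)&=\pm\int_{[0,1]}x^k\,T(x)\nu^-(dx),\label{eq:left}\\
 ([T]*c)(k_0+d+r+k)&=\pm\int_{[0,1]}x^k\,x^rT(1/x)\nu^+(dx).\label{eq:right}
\end{align}
The polynomials $T(x)$ and $x^rT(1/x)$ do not change sign on $[0,1]$.
\end{proof}

\subsection{Pick functions and Stieltjes functions}

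The facts in this subsection can be found in~\cite[Chapter~II]{donoghue} and~\cite[Chapters~2, 6 and~7]{ssv}. A \emph{Pick function} is a holomorphic function $f$ on $\HH$ with $\Im f\ge0$. The Pick functions with $|f(i)|\le1$ form a compact set with respect to locally uniform convergence. For $z\in\HH$ we write
\[
 I[\ph](z)=\int_\R\Bigl(\frac1{s-z}-\frac s{1+s^2}\Bigr)\ph(s)ds .
\]
The boundary values of $\Im I[\ph]$ are equal to $\pi\ph$ almost everywhere. Direct integration gives, for $r\in\R$,
\begin{equation}\label{eq:linear}
 -1=\exp I[1](z),\qquad r-z=\sqrt{1+r^2}\,\exp I[-\ind_{(r,\infty)}](z).
\end{equation}

Let $\cS$ be the class of nonzero functions on $\Omega$ of the form
\begin{equation}\label{eq:stieltjes}
 \sigma(z)=\alpha+\int_{[0,\infty)}\frac{\mu(ds)}{s-z},
\end{equation}
where $\alpha\ge0$, $\mu\ge0$ and $\int(1+s)^{-1}\mu(ds)<\infty$. In other words, $\sigma(-z)$ is a Stieltjes function. We have $\sigma\in\cS$ if and only if, on $\HH$, $\sigma$ is a positive multiple of $\exp I[\ph_\sigma]$, where $0\le\ph_\sigma\le\ind_{(0,\infty)}$.

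The functions $\sigma\in\cS$ with $\sigma(-1)=1$ are the averages of $(1+s)/(s-z)$ with respect to probability measures on $[0,\infty]$. Hence, they form a compact set with respect to locally uniform convergence in $\Omega$, and they satisfy
\begin{equation}\label{eq:sigma}
 (|z|\varrho(z))^{-1}\le|\sigma(z)|\le\varrho(z).
\end{equation}
The lower bound is the upper one for $-1/(z\sigma(z))$, which belongs to $\cS$ by~\eqref{eq:linear}.

\subsection{Pólya frequency sequences}

A nonzero sequence $b$ is a \emph{Pólya frequency sequence} if all minors of the matrix $(b(k-l):k,l\in\Z)$ are nonnegative. If $b$ is also summable, then it has the \emph{variation diminishing property}: $S(b*c)\le S(c)$ for all bounded $c$~\cite[Theorem~5.1.5]{karlin}. By Edrei's theorem~\cite{edrei} (see also~\cite[Theorem~8.9.5]{karlin}), the generating functions of summable Pólya frequency sequences are precisely
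\begin{equation}\label{eq:pf}
 B(z)=z^le^{\beta^+z+\beta^-/z+\gamma}\prod_{j=1}^\infty\frac{(1+q_j^+z)(1+q_j^-/z)}{(1-p_j^+z)(1-p_j^-/z)},
\end{equation}
where $l\in\Z$, $\beta^\pm\ge0$, $\gamma\in\R$, and the sequences $q_j^\pm\in[0,1]$, $p_j^\pm\in[0,1)$ are summable. We denote this class by $\cP$. Every $B\in\cP$ is holomorphic in $\Omega$ and near $\T$, it has no zeroes in $\HH$, and $B(1)>0$.

Applying~\eqref{eq:linear} to each factor, we see that the functions $\pm B$ with $B\in\cP$ are precisely those equal on $\HH$ to
\begin{equation}\label{eq:pf:exp}
 \exp\bigl(\beta^+z+\beta^-/z+\tilde\gamma+I[\chi](z)\bigr),
\end{equation}
where $\tilde\gamma\in\R$, the function $\chi$ is integer-valued, nonincreasing on $(-\infty,0)$, nondecreasing on $(0,\infty)$ and constant near $1$, and $\chi(s)/(1+s^2)$ is integrable. The jumps of $\chi$ away from $0$ are the zeroes and poles of $B$; compare~\cite{kw,kw2}.

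Given a representation~\eqref{eq:pf}, we write
\[
 \|B\|=|l|+|\gamma|+\beta^++\beta^-+\sum_j(p_j^++p_j^-+q_j^++q_j^-).
\]

\begin{lemma}\label{lem:pf}
\begin{enumerate}[label={\rm(\roman*)}]
\item For each closed arc $J\subseteq\T\cap\HH$ of positive length there is $C$ such that $\|B\|\le C\int_J|G(z)||dz|$ whenever $B\in\cP$ and $G$ is a continuous logarithm of $B$ or $-B$ on $J$.
\item If $B\in\cP$, $z\in\Omega$ and $1/M\le|z|\le M$, then $|B(z)|\le\varrho(z)^{2M\|B\|}$.
\item If $B_n\in\cP$ and $\|B_n\|$ is bounded, then a subsequence of $B_n$ converges locally uniformly in $\Omega$ to $\pm(1-z)^{-r}B(z)$ for some $r\in\N$ and $B\in\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider the cone of holomorphic functions $G$ on $\HH$ such that $zG'(z)$ is a Pick function. Its elements with $|G(i)|+|G'(i)|=1$ form a compact set, on which $\int_J|G||dz|$ is continuous and positive. By homogeneity,
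\[
 |G(i)|+|G'(i)|\le C\int_J|G(z)||dz|
\]
on the entire cone. A continuous logarithm $G$ of $\pm B$ extends from $J$ to $\HH$, and it lies in this cone, because each term of
\[
 zG'(z)=l+\beta^+z-\frac{\beta^-}z+\sum_j\biggl(\frac{q_j^+z}{1+q_j^+z}-\frac{q_j^-}{z+q_j^-}+\frac{p_j^+z}{1-p_j^+z}-\frac{p_j^-}{z-p_j^-}\biggr)
\]
is a Pick function. At $z=i$, the term of the series with parameter $x\in[0,1]$ has imaginary part $x/(1+x^2)\ge x/2$ and modulus at most $x$. Therefore $\beta^\pm$ and the sum of all $p_j^\pm,q_j^\pm$ are at most $C|G'(i)|$, and consequently so is $|l|$. Finally, $\Re G(i)-\gamma$ is a sum of the terms $\pm\frac12\log(1+x^2)$, which yields the bound for $|\gamma|$.

(ii) We have $|z^l|\le\varrho(z)^{|l|}$, $|e^{\beta z}|\le e^{M\beta}$ and $|1+qz|\le e^{Mq}$. Moreover, $|1-pz|^{-1}$ is at most $e^{2Mp}$ if $2Mp\le1$, and at most $\varrho(z)\le\varrho(z)^{2Mp}$ otherwise. The same holds with $1/z$ in place of $z$, and $e<\varrho(z)$.

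(iii) Arrange each of the four sequences of parameters in nonincreasing order, so that its $j$th term is at most $C/j$. Choose a subsequence along which $l$ is constant, while $\gamma$, $\beta^\pm$, all terms of the four sequences, and their four sums converge. The squares of the terms with $j>j_0$ add up to at most $C/j_0$, and $\log(1+x)=x+O(|x|^2)$. Hence $B_n$ converges to a function of the form~\eqref{eq:pf}, in which the nonnegative amounts lost from the four sums are added to $\beta^\pm$. The only difference is that finitely many $p_j^\pm$ may be equal to $1$. Each of them gives a factor $(1-z)^{-1}$ or $-z(1-z)^{-1}$.
\end{proof}

\subsection{Inversion formula}

Let $\Pi_n(w)=w(w-1)\cdots(w-n+1)$. We have the partial fraction decomposition
\begin{equation}\label{eq:partial}
 \frac{(-1)^{n-1}(n-1)!}{\Pi_n(w)}=\sum_{j=0}^{n-1}\binom{n-1}j\frac{(-1)^j}{w-j}.
\end{equation}
Suppose that $\nabla a$ is summable. For $n\ge1$ we define
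\begin{equation}\label{eq:phin}
 \Phi_n(z)=\sum_k\nabla a(k)\frac{\Pi_n(w)}{\Pi_n(w-k)}=\frac{(-1)^{n-1}}{(n-1)!}\sum_ja_n(j)\frac{\Pi_n(w)}{w-j},\qquad w=\frac{nz}{z-1}.
\end{equation}
The two sums agree by~\eqref{eq:partial}. If $z\in\Omega$, then $w\notin(-\infty,0]\cup[n,\infty)$, and so $\Pi_n(w)/(w-j)$ is holomorphic and locally bounded in $\Omega$, uniformly in $j$. Thus, $\Phi_n$ is holomorphic in $\Omega$. The next lemma is a variant of the discrete Post formulae used in~\cite{kw,kw2}.

\begin{lemma}\label{lem:post}
The functions $\Phi_n$ converge to $\Phi$ uniformly on compact subsets of $\T\cap\HH$.
\end{lemma}

\begin{proof}
For $z\in\T\cap\HH$ we have $\Re w=n/2$, so $0,1,\ldots,n-1$ are $n$ integers closest to $w$. Hence $|\Pi_n(w)/\Pi_n(w-k)|\le1$. For fixed $j$, the ratio $\Pi_n(w-j)/\Pi_n(w-j-1)=(w-j)/(w-n-j)$ converges to $z$, and so $\Pi_n(w)/\Pi_n(w-k)\to z^k$ locally uniformly for each $k\in\Z$. It remains to use summability of $\nabla a$.
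\end{proof}

\section{Generating functions of nearly bell-shaped sequences}
\label{sec:repr}

We add a fourth condition to those listed in Theorem~\ref{thm:main}:
\begin{enumerate}[label={\rm(\alph*)},start=4]
\item\label{d} $\Delta a$ is summable, and on $\T\setminus\{1\}$ we have
\begin{equation}\label{eq:factor}
 F(z)=\pm(1-z)^{m-1}P(z)\sigma(z)B(z),
\end{equation}
where $\sigma\in\cS$, $B\in\cP$, $P$ is a polynomial which is nonnegative on $\R$ and positive at $1$, and $m$ is an integer such that $m+\deg P\le d$.
\end{enumerate}
By~\eqref{eq:sigma}, $|\sigma(z)/(1-z)|$ is bounded away from zero for $z\in\T$ near $1$. Therefore, if a function of the form~\eqref{eq:factor} satisfies $(1-z)F(z)\to0$ as $z\to1$ along $\T$, then necessarily $m\ge0$.

The following result is the core of the article. Its first part is needed in Section~\ref{sec:sub}.

\begin{theorem}\label{thm:repr}
Let $a$ be a null sequence such that $d_n=S_n(a)-n$ is finite for every $n$.
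\begin{enumerate}[label={\rm(\roman*)}]
\item There is $C$ such that for all sufficiently large $n$,
\begin{equation}\label{eq:growth}
 |\Phi_n(z)|\le\varrho(z)^{CM(d_n+1)}\qquad\text{whenever $z\in\Omega$ and $1/M\le|z|\le M$.}
\end{equation}
\item If $d_n\le d$ for every $n$, then condition~\ref{d} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
In the first three steps $n\ge1$ is fixed.

\emph{Step 1.} We approximate $a_n$ by finitely supported sequences. Since $S(a_n)\ge n$, we can fix $n$ distinct indices $k_1,\ldots,k_n$ at which $a_n\ne0$. For a large integer $L>n^2$, restrict $a_n$ to $[-L,L]$, and replace each zero term in this range by $\pm L^{-n-1}$, with the sign of a nearest nonzero term. No sign changes are created. By Lemma~\ref{lem:moments}, the moments of order $0,\ldots,n-1$ of the resulting sequence tend to zero as $L\to\infty$. Solving a fixed Vandermonde system, we make these moments vanish by changing the terms at $k_1,\ldots,k_n$. The changes tend to zero, so for large $L$ they do not affect the signs.

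We obtain a sequence $f=f_{n,L}$ which is nonzero exactly on $[-L,L]$, has vanishing moments of order less than $n$, satisfies $S(f)\le n+d_n$, and converges to $a_n$ in $\ell^1$ as $L\to\infty$. Let $R=R_{n,L}$ be given by the last expression in~\eqref{eq:phin}, with $f$ in place of $a_n$. Then $R$ is a rational function, and $R_{n,L}\to\Phi_n$ locally uniformly in $\Omega$ as $L\to\infty$.

\emph{Step 2.} Write
\[
 \sum_{j=-L}^L\frac{f(j)}{w-j}=\frac{W(w)}{\prod_{j=-L}^L(w-j)}.
\]
The left-hand side is $O(|w|^{-n-1})$ at infinity, so the polynomial $W$ has degree at most $2L-n$. The number $W(j)$ has the sign of $(-1)^{L-j}f(j)$. Let $E$ be the set of those $j$ for which $f(j)f(j+1)>0$; it has $2L-S(f)$ elements. For $-L\le j<L$, the numbers $W(j)$ and $W(j+1)$ have opposite signs exactly when $j\in E$. For each $j\in E$ choose a zero $t_j\in(j,j+1)$ of $W$. Then
\[
 W(w)=W_0(w)\prod_{j\in E}(w-t_j),
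\]
where $W_0$ is a real polynomial of degree at most $e:=S(f)-n\le d_n$, which has the same sign at all integers in $[-L,L]$.

We have $w-t=\ell_t(z)/(z-1)$, where $\ell_t(z)=(n-t)z+t$; note that $\ell_n$ is constant. Cancelling $\Pi_n(w)$ and counting the powers of $z-1$, we find that
\begin{equation}\label{eq:rational}
 R(z)=\mathrm{const}\cdot Q(z)\cdot\frac{(z-1)\prod_{j\in E}\ell_{t_j}(z)}{\prod_{j=-L}^{-1}\ell_j(z)\prod_{j=n+1}^L\ell_j(z)},
\end{equation}
where the constant is real and $Q(z)$ is a real multiple of the polynomial $(z-1)^eW_0(\frac{nz}{z-1})$. We normalise $Q$ so that
\begin{equation}\label{eq:q}
 Q(z)=\prod_j\frac{z-\xi_j}{1+|\xi_j|},
\end{equation}
with at most $d_n$ factors. Let $s_j=j/(j-n)$, so that $z=s_j$ corresponds to $w=j$. Then
\begin{equation}\label{eq:qsign}
 \text{$Q$ has constant sign on $\{s_j:-L\le j<n\}$, and on $\{s_j:n<j\le L\}$.}
\end{equation}

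\emph{Step 3.} The poles of the fraction in~\eqref{eq:rational} are simple, and they are ordered as follows:
\[
 0<s_{-1}<s_{-2}<\ldots<s_{-L}<1<s_L<\ldots<s_{n+2}<s_{n+1}.
\]
They divide $(0,\infty)$ into open intervals, each of which contains at most one zero of the fraction. Indeed, $(s_{-L},s_L)$ contains only the zero at $1$, and each of the other intervals is the image of some $(j,j+1)$ under $t\mapsto t/(t-n)$. The remaining zeroes come from $t_j\in(0,n)$, and they are negative.

Pair each positive zero $y$ with the left endpoint $x$ of its interval; $x$ is a pole or $0$. The intervals $(x,y)$ are disjoint, so by~\eqref{eq:linear} the product of all factors $(y-z)/(x-z)$ belongs to $\cS$. After dividing the fraction by this product, we are left with a real rational function whose zeroes lie in $(-\infty,0]$ and whose poles lie in $(0,1)\cup(1,\infty)$. Up to sign, it belongs to $\cP$. We conclude that
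\begin{equation}\label{eq:rfactor}
 R=\pm Q\sigma B,\qquad\sigma\in\cS,\quad\sigma(-1)=1,\quad B\in\cP.
\end{equation}

\emph{Step 4.} Choose $z_0\in\T\cap\HH$ with $\Phi(z_0)\ne0$, and a closed arc $J\subseteq\T\cap\HH$ around $z_0$ on which $|\Phi-\Phi(z_0)|\le\frac14|\Phi(z_0)|$. By Lemma~\ref{lem:post} and step~1, we have $|R-\Phi(z_0)|\le\frac12|\Phi(z_0)|$ on $J$, provided that $n\ge n_0$ and $L\ge L_0(n)$. For such $n$ and $L$, the function $R$ has a continuous logarithm on $J$ which is bounded by a constant independent of $n$ and $L$. The same is true for $\sigma$, by~\eqref{eq:sigma} and because $\Im\sigma\ge0$ on $J$.

None of the points $\xi_j$ lies on $J$. Each factor in~\eqref{eq:q} has modulus at most $1$ on $\T$, and a continuous argument on $J$ with values in an interval of length $2\pi$. Furthermore,
\[
 \int_\T\biggl|\log\frac{|z-\xi|}{1+|\xi|}\biggr||dz|=2\pi\log\frac{1+|\xi|}{\max\{1,|\xi|\}}\le2\pi\log2 .
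\]
By~\eqref{eq:rfactor}, $\pm B$ has a continuous logarithm on $J$ whose $L^1$ norm is at most $C(d_n+1)$. Lemma~\ref{lem:pf}(i) now gives
\begin{equation}\label{eq:bnorm}
 \|B\|\le C(d_n+1),
\end{equation}
with $C$ independent of $n$ and $L$. Since $|Q(z)|\le\max\{1,|z|\}^{d_n}$, it follows from~\eqref{eq:sigma} and Lemma~\ref{lem:pf}(ii) that $R$ satisfies the bound in~\eqref{eq:growth}. Letting $L\to\infty$, we obtain part~(i).

\emph{Step 5.} Suppose that $d_n\le d$. For each $n\ge n_0$ choose $L\ge L_0(n)$, $L>n^2$, so large that $|R_{n,L}-\Phi_n|\le1/n$ on $\{z\in\T:\Im z\ge1/n\}$. Denote the corresponding factors in~\eqref{eq:rfactor} by $Q_n,\sigma_n,B_n$. By~\eqref{eq:q}, \eqref{eq:bnorm} and Lemma~\ref{lem:pf}(iii), along a subsequence the sign in~\eqref{eq:rfactor} is constant, $Q_n$ converges to a real polynomial $Q_\infty$ of degree at most $d$, $\sigma_n\to\sigma\in\cS$, and $B_n\to\pm(1-z)^{-r}B$ with $r\ge0$ and $B\in\cP$. By Lemma~\ref{lem:post},
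\[
 \Phi(z)=\pm(1-z)^{-r}Q_\infty(z)\sigma(z)B(z)
\]
on $\T\cap\HH$, and hence, by symmetry and continuity, on $\T\setminus\{1\}$. In particular, $Q_\infty\ne0$.

As $n\to\infty$, the two sets in~\eqref{eq:qsign} become dense in $(-\infty,1)$ and $(1,\infty)$, respectively. Therefore $Q_\infty$ changes sign on neither of these half-lines, and so $Q_\infty=\pm(1-z)^{r'}P$, where $P\ge0$ on $\R$ and $P(1)>0$. This gives~\eqref{eq:factor} with $m=r'-r$, and $m+\deg P\le\deg Q_\infty\le d$.
\end{proof}

\section{Exponential representations and convolution factors}
\label{sec:exp}

We have shown that~\ref{a} implies~\ref{d}. To return from generating functions to sequences, we associate with the function~\eqref{eq:stieltjes} the sequence
\begin{equation}\label{eq:g}
 g(k)=\begin{cases}
 \alpha\delta_0(k)+\int_{[1,\infty)}s^{-k-1}\mu(ds)&\text{for $k\ge0$,}\\[2pt]
 -\int_{[0,1)}s^{-k-1}\mu(ds)&\text{for $k<0$.}
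 \end{cases}
\end{equation}
Both $g(k)$ and $-g(-1-k)$, $k\ge0$, are completely monotone, so $g$ has gap $1$ at $-1$. The limits of $g$ at $-\infty$ and $\infty$ are $0$ and $\mu(\{1\})$. The sequence $\nabla g$ is summable, with generating function $(1-z)\sigma(z)$ on $\T\setminus\{1\}$. Indeed, if $\alpha=0$ and $\mu$ is a unit mass at $s$, this is a geometric series, with $\sum_k|\nabla g(k)|\le2\min\{1,1/s\}$; the general case follows by Fubini's theorem.

\begin{lemma}\label{lem:seq}
Let $F$ be given by~\eqref{eq:factor} with $m\ge0$, and let $b$ be the sequence with generating function $B$. Then $F$ is the generating function of a null sequence $a$ with summable $\nabla a$ if and only if one of the following holds:
\begin{equation}\label{eq:cases}
 m\ge2;\qquad m=1\text{ and }\mu(\{1\})=0;\qquad m=0,\ g\in\ell^1\text{ and }\textstyle\sum_kg(k)=0.
\end{equation}
In this case $a=\pm b*[P]*h$, with the same sign as in~\eqref{eq:factor}, where $h=\nabla^{m-1}g$ if $m\ge1$, and $h(k)=\sum_{j\le k}g(j)$ if $m=0$. Moreover, $h$ is a null sequence with gap $m$ at $-1$.
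\end{lemma}

\begin{proof}
We may assume that the sign in~\eqref{eq:factor} is $+$. The sequence $f=b*[P]$ decays exponentially, and its sum is $A=B(1)P(1)>0$.

Suppose that~\eqref{eq:cases} holds. Then $h$ is a null sequence, and $\nabla h$ is summable, with generating function $(1-z)^m\sigma(z)$. So $a=f*h$ is as required, and it is unique, because $\Phi$ determines $\nabla a$. If $m\ge1$, then $h$ has gap $m$ by Lemma~\ref{lem:gap}. If $m=0$, then $-h(-1-k)=-\sum_{j\ge k}g(-1-j)$ and $-h(-1+k)=\sum_{j\ge k}g(j)$ are completely monotone, so $h$ has gap $0$.

Conversely, suppose that $a$ exists. Comparing generating functions of summable sequences, we get $\nabla^2a=f*\nabla^{m+1}g$. Since $a$ and $f*g$ converge to zero at $-\infty$, it follows that $\nabla a=f*\nabla^mg$. If $m=1$, then in the same way $a=f*g$, and letting $k\to\infty$ gives $A\mu(\{1\})=0$. If $m=0$, write $f=A\delta_0+\nabla\tilde f$, where $\tilde f$ decays exponentially. Then
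\[
 \nabla a=f*g=Ag+\tilde f*\nabla g .
\]
Thus $g$ is summable, and $A\sum_kg(k)=\sum_k\nabla a(k)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\ref{d}$\implies$\ref{b}. By Lemmas~\ref{lem:seq} and~\ref{lem:gap}, we have $a=b*c$, where $c=\pm[P]*h$ is a null sequence with gap $m+\deg P\le d$ at $-1$. It remains to shift $b$ and $c$ by one step in opposite directions.

\ref{b}$\implies$\ref{a}. By Lemma~\ref{lem:gap}, $\nabla^nc$ has gap $n+d$. For $n\ge1$, the variation diminishing property gives $S_n(a)=S(b*\nabla^nc)\le S(\nabla^nc)\le n+d$. The case $n=0$ follows from Rolle's theorem.

\ref{d}$\implies$\ref{c}. The polynomial $P$ is a positive multiple of
\begin{equation}\label{eq:p}
 \prod_{j=1}^N(z-\zeta_j)(z-\overline{\zeta_j})\prod_{j=1}^{N'}(r_j-z)^2,
\end{equation}
where $\zeta_j\in\HH$ and $r_j\in\R\setminus\{1\}$. By~\eqref{eq:linear} and~\eqref{eq:pf:exp}, formula~\eqref{eq:main} holds with
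\begin{equation}\label{eq:psi}
 \ph=\ph_\sigma+\psi,\qquad\psi=\chi-(m-1)\ind_{(1,\infty)}-2\sum_{j=1}^{N'}\ind_{(r_j,\infty)}.
\end{equation}
The first two conditions on $\ph$ are clear. On $(0,\infty)$, the function $\psi$ is a rounding of $\ph$, with $D_\psi(1)=m-1$ and $D_\psi(s)\le2\#\{j:r_j=s\}$ for $s\ne1$. Hence $2N+\idx\ph\le2N+m+2N'\le d$.

\ref{c}$\implies$\ref{d}. Take a rounding $\psi$ which realises the minimum in~\eqref{eq:index}, and put $\psi=\ph$ on $(-\infty,0)$. Let $m=1+D_\psi(1)$, and let $r_1,\ldots,r_{N'}$ list the positive points $s\ne1$ with $D_\psi(s)>0$, each repeated $\lceil D_\psi(s)/2\rceil$ times. Then $m+2N'=\idx\ph$. Define $\ph_\sigma$ and $\chi$ by~\eqref{eq:psi}, and $P$ by~\eqref{eq:p}. Up to a null set, $0\le\ph_\sigma\le\ind_{(0,\infty)}$, and $\chi$ has the properties listed after~\eqref{eq:pf:exp}. This gives~\eqref{eq:factor}, with $m+\deg P=2N+\idx\ph$.

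Together with Theorem~\ref{thm:repr}(ii), this proves that~\ref{a}--\ref{d} are equivalent. In~\eqref{eq:main}, the points $\zeta_j$ are the zeroes of the holomorphic extension of $F$ to $\HH$, and so the exponent is determined up to a multiple of $2\pi i$. Thus $F$ determines $N$, and it determines $\ph$ almost everywhere, up to an even additive constant. The number $2N+\idx\ph$ therefore depends only on $a$, and~\eqref{eq:excess} follows from the equivalence of~\ref{a} and~\ref{c} for every $d$.

We turn to the last assertion. Any $F$ as in~\ref{c} has the form~\eqref{eq:factor}, by the argument above. The first condition in~\eqref{eq:regular} is necessary, since $\Phi(1)=0$, and so we assume it. Then $m\ge0$, and we need to show that~\eqref{eq:cases} is equivalent to integrability of $\Re F$. If $m\ge2$, then $F$ is bounded on $\T$, and both hold. If $m=1$ or $m=0$, then $F$ differs by a function bounded on $\T$ from a nonzero real multiple of $\sigma(z)$ or $z\sigma(z)/(z-1)$, respectively. For $z\in\T\setminus\{1\}$ and $s\ge0$ we have
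\[
 \Re\frac1{s-z}=\frac{s-1+\frac12|1-z|^2}{|s-z|^2},\qquad
 \Re\frac z{(z-1)(s-z)}=\frac{s+1}{2|s-z|^2}.
\]
Furthermore, $|1-z|/|s-z|\le2/(1+s)$, and the mean of $|s-z|^{-2}$ over $\T$ is $1/|s^2-1|$.

If $m=1$, then $\mu(\{1\})=\lim_{z\to1}(1-z)\sigma(z)=0$, so~\eqref{eq:cases} holds. The first expression above has norm at most $C/(1+s)$ in $L^1(\T)$, so $\Re F$ is integrable too. If $m=0$, then $\Re(z\sigma(z)/(z-1))$ is nonnegative, with mean
\[
 \frac\alpha2+\int_{[0,\infty)}\frac{\mu(ds)}{2|s-1|}=\frac12\sum_k|g(k)|.
\]
Hence $\Re F$ is integrable if and only if $g\in\ell^1$, and then $\sum_kg(k)=\lim_{z\to1}\sigma(z)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In both parts sufficiency follows from condition~\ref{b}. In~(i) we use the fact that $(c(0),0,0,\ldots)$ is completely monotone up to sign, and in~(ii) we use the case $d=0$ and Lemma~\ref{lem:gap}. We prove necessity.

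(i) After a shift, we may assume that $a(0)\ne0$. The function $F$ is holomorphic in the unit disk and continuous up to $\T\setminus\{1\}$, so~\eqref{eq:factor} remains true in the part of the disk contained in $\Omega$. Write $\sigma=\sigma_-\sigma_+$, where
\[
 \sigma_-(z)=\exp\int_0^1\frac{\ph_\sigma(s)}{s-z}\,ds .
\]
Both factors are in $\cS$, and $\sigma_+$ is holomorphic in $\C\setminus[1,\infty)$ and positive on $(-\infty,1)$. Thus $\sigma_+$ generates a one-sided completely monotone sequence $g_+$. Since $F(0)\ne0$, only finitely many $q_j^-$ in~\eqref{eq:pf} are nonzero. Therefore $B=z^{l'}B_-B_+$, where $B_-(z)=e^{\beta^-/z}/\prod_j(1-p_j^-/z)$, and $B_+\in\cP$ generates a one-sided sequence $b_+$ with $b_+(0)>0$. Let
\[
 T(z)=\frac{F(z)}{\sigma_+(z)B_+(z)}=\pm z^{l'}(1-z)^{m-1}P(z)\sigma_-(z)B_-(z).
\]
The first expression is holomorphic near $[0,1)$, and the second one in $\C\setminus[0,1]$. So $T$ is holomorphic in $\C\setminus\{1\}$. It follows that the measure representing $\sigma_-$ vanishes in a punctured neighbourhood of $1$, and hence $T$ has at worst a pole at $1$. As $x\to1^-$, we have $(1-x)F(x)\to0$ and $\sigma_+(x)\ge\sigma_+(0)>0$. Thus $(1-x)T(x)\to0$, and $T$ is entire.

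As $x\to0^-$, we have $0<B_-(x)\le1$ and $\sigma_-(x)=O(1/|x|)$, so $T(0)\ne0$ forces $l'\le1$. Since $\sigma_-B_-\to1$ at infinity, $T$ is a polynomial of degree at most $m+\deg P\le d$. By the second expression, it does not change sign on $(1,\infty)$. Let $c=[T]*g_+$. By~\eqref{eq:right}, $c(d+k)$ is completely monotone up to sign. Finally, $a=b_+*c$, and so the limit of $c$ is zero.

(ii) We may assume that $d=\kappa(a)$. Then $m+\deg P=d$ in~\eqref{eq:factor}, because~\ref{d} fails for every smaller value of $d$. By Lemma~\ref{lem:moments}, the first sign of $a_n$ is $+$ and the last one is $(-1)^n$. So $d$ is even, and therefore $m$ is even.

Suppose that $m\ge2$. Then $h=\nabla^{m-1}g$ is summable, with sum $\mu(\{1\})$ or $0$. Since $\sum_ka(k)>0$, the sign in Lemma~\ref{lem:seq} is $+$. Fix $n$ with $S_n(a)=n+d$, and let $u=\nabla^n([P]*h)$, so that $a_n=b*u$. By Lemma~\ref{lem:gap}, \eqref{eq:left} and~\eqref{eq:g}, $u$ is nonpositive for $k\le-1$, and it has constant sign for $k\ge n+d-1$. Hence $S(u-\delta_{-j})\le n+d$ for every $j\ge1$. On the other hand,
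\[
 \bigl(b*(u-\delta_{-j})\bigr)(k)=a_n(k)-b(k+j).
\]
Fix $n+d+1$ indices at which $a_n$ alternates in sign, starting with $+$, and fix $k_*$ with $b(k_*)>0$. For large $j$, the above sequence has the same signs as $a_n$ at these indices, and it is negative at $k_*-j$, to the left of all of them. So it has more than $n+d$ sign changes, contrary to the variation diminishing property.

Thus $m=0$ and $a=[P]*f$, where $f=\pm b*h$ has excess zero, and in particular constant sign. Since $\sum_{|k|\le L}a(k)=P(1)\sum_{|k|\le L}f(k)+o(1)$ as $L\to\infty$, we have $f\ge0$, and $f$ is bell-shaped.
\end{proof}

\section{Sublinear number of additional sign changes}
\label{sec:sub}

When $d_n$ is unbounded, estimate~\eqref{eq:growth} no longer gives a normal family. To compensate, we replace $\Phi_n$ by averages which converge to $\Phi$ exponentially fast.

\begin{proof}[Proof of Theorem~\ref{thm:sub}{\rm(i)}]
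The involution $u=z/(z-1)$ maps $\Omega$ onto $\Omega'=\C\setminus((-\infty,0]\cup[1,\infty))$, and $\T\cap\HH$ onto the half-line $\{\frac12-i\tau:\tau>0\}$. We write $\Psi(u)=\Phi(z)$ and $\Psi_n(u)=\Phi_n(z)$, and we need to extend $\Psi$ to $\Omega'$. We have $d_n=o(n)$, so by~\eqref{eq:growth}, $|\Psi_n|\le e^{o(n)}$ on compact subsets of $\Omega'$.

\emph{Step 1.} We express $\Psi$ exactly in terms of $\Psi_n$. Let $n\ge2$, $z=e^{it}$ with $0<t<\pi$, and $u=\frac12-i\tau$. Closing the contour in the upper half-plane and using~\eqref{eq:partial}, we get
\[
 \frac{(n-1)!}{2\pi i}\int_{nu+\R}\frac{e^{itw}}{\Pi_n(w-k)}\,dw=z^k(z-1)^{n-1}.
\]
Multiply by $\nabla a(k)$, sum over $k$, and substitute $w=nv$. By Fubini's theorem and~\eqref{eq:phin},
\begin{equation}\label{eq:exact}
 \Psi(u)=\int_{u+\R}\tilde K_n(u,v)\Psi_n(v)dv,\qquad\tilde K_n(u,v)=\frac{n!\,e^{itnv}}{2\pi i(z-1)^{n-1}\Pi_n(nv)}.
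\end{equation}
With principal branches, $it=i\pi+\log u-\log(1-u)$. Also $(1-z)^{-1}=1-u$, and by the reflection formula, $\pi\Pi_n(w)=(-1)^{n-1}\Gamma(w+1)\Gamma(n-w)\sin\pi w$. Therefore,
\begin{equation}\label{eq:kernel}
 \tilde K_n(u,v)=\frac{K_n(u,v)}{1-e^{-2\pi inv}},\qquad K_n(u,v)=\frac{n!\,u^{nv}(1-u)^{n-1-nv}}{\Gamma(nv+1)\Gamma(n-nv)}.
\end{equation}

\emph{Step 2.} The kernel $K_n$ is holomorphic in $\Omega'\times\Omega'$. By Stirling's formula, on compact subsets we have $|K_n(u,v)|\le C\sqrt n\,e^{n\Re H(u,v)}$, where
\[
 H(u,v)=v(\log u-\log v)+(1-v)(\log(1-u)-\log(1-v)).
\]
Let $U$ be a connected open set, symmetric about the real axis, which contains $\frac12$ and has compact closure in $\Omega'$. Since $u(1-u)\notin(-\infty,0]$ in $\Omega'$, the function $\theta(u)=\sqrt{u(1-u)}$ is holomorphic there. At $v=u$ we have $H=\partial_vH=0$ and $\partial_v^2H=-\theta(u)^{-2}$, so
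\[
 H(u,u+s\theta(u))=-\tfrac12s^2+O(|s|^3)
\]
as $s\to0$, uniformly in $u\in U$. Choose $\eps>0$ such that for $u\in U$ and $s\in[-\eps,\eps]$, the points $v=u+s\theta(u)$ stay in a compact subset of $\Omega'$ and satisfy $\Re H(u,v)\le0$. Define
\[
 E_n(u)=\int_{u-\eps\theta(u)}^{u+\eps\theta(u)}K_n(u,v)\Psi_n(v)dv ,
\]
with integration along the line segment. The function $E_n$ is holomorphic in $U$. The integrand, and hence also $E_n$, is bounded by $e^{o(n)}$, uniformly in $U$.

\emph{Step 3.} Let $I\subseteq U$ be a compact segment of the half-line $\{\frac12-i\tau:\tau>0\}$. We claim that for some $\delta>0$,
\begin{equation}\label{eq:fast}
 |E_n(u)-\Psi(u)|\le Ce^{-\delta n}\qquad(u\in I).
\end{equation}
For $u\in I$ we have $\theta(u)=|u|\ge\frac12$, so the segment in the definition of $E_n(u)$ is a part of the line $u+\R$. By~\eqref{eq:kernel}, replacing $K_n$ by $\tilde K_n$ on this segment changes the integral by at most $e^{o(n)-2\pi n\tau}$. It remains to bound the integrand in~\eqref{eq:exact} at $v=u+x$ with $|x|\ge\eps/2$.

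The function $s\mapsto\log|u+x-s|$ has Lipschitz constant at most $1/\tau$. Comparing Riemann sums with integrals, we obtain
\[
 |\tilde K_n(u,u+x)|=|\tilde K_n(u,u)|\frac{|\Pi_n(nu)|}{|\Pi_n(nu+nx)|}\le C\sqrt n\,e^{-nV(x)},
\]
where
\[
 V(x)=\int_0^1\log\frac{|u+x-s|}{|u-s|}\,ds .
\]
The function $V$ is even, $V(0)=0$, $V'(x)=\log(|u+x|/|u+x-1|)>0$ for $x>0$, and $V(x)\sim\log x$ as $x\to\infty$. So there is $\delta_1>0$ such that $V(x)\ge\delta_1\log(2+|x|)$ for $|x|\ge\eps/2$ and $u\in I$.

The point $\zeta=v/(v-1)$ satisfies $|\zeta|^{\pm1}\le1+1/\tau$ and $\Im\zeta=\tau/|v-1|^2$. Hence~\eqref{eq:growth} gives $|\Psi_n(u+x)|\le(2+|x|)^{C(d_n+1)}$. For large $n$, the integrand is thus at most $C\sqrt n\,(2+|x|)^{-\delta_1n/2}$, and~\eqref{eq:fast} follows.

\emph{Step 4.} By the two-constants theorem~\cite[Section~4.3]{ransford}, for each compact $X\subseteq U$ there is $\vartheta\in(0,1)$ such that $\sup_X|f|\le(\sup_I|f|)^\vartheta(\sup_U|f|)^{1-\vartheta}$ for all bounded holomorphic functions $f$ on $U$. By steps~2 and~3,
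\[
 \sup_X|E_{n+1}-E_n|\le e^{-\vartheta\delta n+o(n)}.
\]
Thus $E_n$ converges to a holomorphic function $E$ on $U$, and $E=\Psi$ on every segment $I$ as above. Since $E(\overline u)=\overline{E(u)}$, we have $E=\Psi$ on all of $U\cap\{\Re u=\frac12\}$. Exhausting $\Omega'$ by an increasing sequence of sets $U$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}{\rm(ii)}]
The sequence $\omega$ has gap $0$, so $S_n(\omega)=n$. If $S_n(a+\lambda\omega)=n+o(n)$ for some $\lambda$, then part~(i), applied to $\omega$ and to $a+\lambda\omega$, shows that $F$ extends to $\Omega$.

Conversely, suppose that $F$ extends to $\Omega$. For some $R>1$, it is also holomorphic in the annulus $R^{-2}<|z|<R^2$. We show that for almost every $\lambda$ and every $\delta\in(0,1)$, the sequence $a_n+\lambda\omega_n$ changes sign $o(n)$ times in the range $k\ge(1+\delta)n$. The same result for the mirror image of $a$ covers the range $k\le-\delta n$. Hence $S_n(a+\lambda\omega)\le(1+2\delta)n+o(n)$ for every $\delta$, as desired.

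\emph{Step 1.} For $v>1$ let
\[
 \Lambda(v)=\max_{s>1}\bigl(\log(s-1)-v\log s\bigr)=(v-1)\log(v-1)-v\log v .
\]
This function is smooth and decreasing, and $\Lambda(v)\ge-1-\log v$. For $k>n$ we have
\[
 \omega_n(k)=\int_1^\infty(1-s)^ns^{-k-2}ds,\qquad|\omega_n(k)|=\frac1{(k+1)\binom kn}\ge\frac{e^{n\Lambda(k/n)}}{k+1}.
\]
By Cauchy's estimate, $|a_n(k)|\le C(1+R)^nR^{-k}$. So there is $v_1>2$ such that $|a_n(k)/\omega_n(k)|\le C(k+1)R^{-k/2}$ for $k\ge v_1n$. If $\lambda\ne0$ and $n$ is large, there are no sign changes in this range.

The set of those $\lambda$ for which $|a_n(k)+\lambda\omega_n(k)|<n^{-3}|\omega_n(k)|$ for some $k\in(n,v_1n]$ has measure at most $2v_1n^{-2}$. By the Borel--Cantelli lemma, for almost every $\lambda$ and all large $n$,
\begin{equation}\label{eq:lower}
 |a_n(k)+\lambda\omega_n(k)|\ge2n^{-5}e^{n\Lambda(k/n)}\qquad(n<k\le v_1n).
\end{equation}
We fix such a $\lambda\ne0$, as well as $\delta\in(0,1)$ and $r\in(0,\delta/4)$.

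\emph{Step 2.} Write $a_n(k)$ as the integral of $(2\pi i)^{-1}F(z)(1-z)^nz^{-k-1}$ over the boundary of the region
\[
 \{|z|<M\}\setminus\{\Re z\ge R,\ |\Im z|\le\eta\},
\]
and let $\Gamma$ be the part of this boundary which lies in $\{|z|<M\}$. We choose $M>R$ so large that $(1+M)M^{-1-\delta}\le e^{\Lambda(v_1)-1}$. For $k\ge(1+\delta)n$, the circular part then contributes at most $Ce^{n(\Lambda(v_1)-1)}$. By uniform continuity, we can choose $\eta>0$ so small that
\[
 \log|1-z|-\Re(v\log z)\le\Lambda(\Re v)+r^2
\]
for $z\in\Gamma$ and all complex $v$ within distance $2r$ of $[1+\delta,v_1]$. The function
\[
 A_n(w)=\frac1{2\pi i}\int_\Gamma F(z)(1-z)^nz^{-w-1}dz+\lambda\int_1^\infty(1-s)^ns^{-w-2}ds
\]
is holomorphic for $\Re w>n$ and real on the real axis. For $v$ as above, it satisfies $|A_n(nv)|\le Ce^{n(\Lambda(\Re v)+r^2)}$. By~\eqref{eq:lower}, for large $n$ and all integers $k\in[(1+\delta)n,v_1n]$, the number $A_n(k)$ has the same sign as $a_n(k)+\lambda\omega_n(k)$, and $|A_n(k)|\ge n^{-5}e^{n\Lambda(k/n)}$.

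\emph{Step 3.} For such $k$ let $v_0=k/n$. By Taylor's formula for $\Lambda$, the function
\[
 v\mapsto A_n(nv)\exp\bigl(-n\Lambda(v_0)-n\Lambda'(v_0)(v-v_0)\bigr)
\]
is bounded by $Ce^{C_\delta nr^2}$ in the disk $|v-v_0|\le2r$, where $C_\delta$ depends only on $\delta$. Its modulus at $v_0$ is at least $n^{-5}$. By Jensen's formula, it has at most $2C_\delta nr^2+O(\log n)$ zeroes in the disk $|v-v_0|\le r$. For large $n$, at most $v_1/r$ such disks cover $[1+\delta,v_1]$. The number of sign changes in the range $(1+\delta)n\le k\le v_1n$ is therefore at most $2C_\delta v_1rn+O(\log n)$. Since $r$ is arbitrarily small, this number is $o(n)$.
\end{proof}

\section{Examples}
\label{sec:examples}

\begin{example}
Let $F$ be a real polynomial with $F(0)\ne0$, with $2N$ nonreal zeroes and $q$ positive zeroes. Then $\kappa([F])=2N+q$. The upper bound follows from~\ref{b}, with the negative zeroes placed in $b$. For the lower bound, note that $\ph$ decreases by $q$ on $(0,\infty)$, so the drops of any rounding add up to at least $q-1$, and $\idx\ph\ge q$. This special case is closely related to the known fact that Descartes' rule of signs becomes exact after multiplication by a high power of $1+x$; see~\cite{avendano}. In particular, the uniform distribution on $\{0,\ldots,r-1\}$ has excess $2\lfloor(r-1)/2\rfloor$.
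\end{example}

\begin{example}
Let $\ph_0=0$ on $(-\infty,2]$, $\ph_0=\frac34$ on $r$ disjoint nondegenerate compact intervals in $(2,\infty)$, and $\ph_0=\frac14$ elsewhere. Then $\exp I[\ph_0]$ generates a summable completely monotone sequence $c$. The sequence $c*c$ corresponds to $N=0$ and $\ph=2\ph_0$, so by~\eqref{eq:excess}, $\kappa(c*c)=2r$. Thus every even excess is attained by a convolution square of a completely monotone sequence, although its generating function has no zeroes in $\Omega$.
\end{example}

\begin{example}\label{ex:slow}
Let $r_n$ be any nonnegative integers which tend to infinity. Put $\eps(j)=0$ for odd $j$. For even $j\ge0$ choose $\eps(j)\in(0,e^{-j^2})$ so that $2^j\eps(j)<3^{-n}$ for each of the finitely many $n$ with $r_n\le j$. Consider the one-sided sequence $a(k)=2^{-k}+\eps(k)$. For $k\ge n+r_n$ we have $|\nabla^n\eps(k)|<2^{-k}$, so $a_n(k)$ has sign $(-1)^n$. Hence $S_n(a)\le n+r_n$ for every $n$.

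However, $(2-z)F(z)=2+(2-z)\sum_j\eps(j)z^j$ is a transcendental entire function of order zero, and so it has infinitely many zeroes. Only finitely many are real, since its modulus tends to infinity along the real axis. Therefore $F$ is not of the form~\eqref{eq:main}, and $\kappa(a)=\infty$.
\end{example}

\begin{example}\label{ex:linear}
For $\theta\in(0,\pi)$, let $a(k)=2^{1-k}+4^{-k}\cos\theta k$ for $k\ge0$, and $a(k)=0$ for $k<0$. This sequence is nonnegative, and its generating function has poles at $4e^{\pm i\theta}$. For $k\ge n$ we have
\[
 2^ka_n(k)=2(-1)^n+M_n2^{-k}\cos(\theta k+\theta_n),
\]
where $0<M_n\le5^n$. The right-hand side has no zeroes for $k\ge3n$. As a function of real $k\in[n,3n]$, it has at most $2n\theta/\pi+2$ zeroes, by Rolle's theorem. Thus $S_n(a)\le(1+2\theta/\pi)n+3$, and $\theta$ can be arbitrarily small.
\end{example}

\begin{example}
The second condition in~\eqref{eq:regular} cannot be omitted, even for $d=0$. (Its analogue is present in~\cite{ks}, but not in the existence statement of Theorem~1.1 in the arXiv version of~\cite{kw2}.) The sequence $1/((k+2)\log(k+2))$, $k\ge0$, is completely monotone. Choose $\sigma\in\cS$ so that in~\eqref{eq:g} both $g(k)$ and $-g(-1-k)$ are equal to this sequence. Then
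\[
 \sigma(e^{it})=2ie^{-it/2}\sum_{k\ge0}g(k)\sin\bigl((k+\tfrac12)t\bigr)\to0
\]
as $t\to0^+$: split the sum at $k=1/t$, and use monotonicity of $g$ together with $kg(k)\to0$. So $F(z)=z\sigma(z)/(z-1)$ has the form~\eqref{eq:factor} with $m=d=0$, and it satisfies the first condition in~\eqref{eq:regular}. But $g$ is not summable, and by Lemma~\ref{lem:seq}, $F$ does not come from a bell-shaped sequence.
\end{example}

\begin{thebibliography}{99}

\bibitem{avendano} M.~Avendaño, \emph{Descartes' rule of signs is exact!} J. Algebra 324 (2010), 2884--2892.

\bibitem{donoghue} W.~F.~Donoghue, \emph{Monotone Matrix Functions and Analytic Continuation}. Springer, 1974.

\bibitem{edrei} A.~Edrei, \emph{On the generating function of a doubly infinite, totally positive sequence}. Trans. Amer. Math. Soc. 74 (1953), 367--383.

\bibitem{eremenko} A.~Eremenko, \emph{Densities in Fabry's theorem}. arXiv:0709.2360.

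\bibitem{hirschman} I.~I.~Hirschman, \emph{Proof of a conjecture of I.~J.~Schoenberg}. Proc. Amer. Math. Soc. 1 (1950), 63--65.

\bibitem{karlin} S.~Karlin, \emph{Total Positivity, Vol.~I}. Stanford University Press, 1968.

\bibitem{kwasnicki} M.~Kwaśnicki, \emph{A new class of bell-shaped functions}. Trans. Amer. Math. Soc. 373 (2020), 2255--2280.

\bibitem{kwasnicki2} M.~Kwaśnicki, \emph{Bell-shaped functions are Poisson kernels}. arXiv:2610.01717.

\bibitem{ks} M.~Kwaśnicki, T.~Simon, \emph{Characterisation of the class of bell-shaped functions}. arXiv:1910.07752.

\bibitem{kw} M.~Kwaśnicki, J.~Wszoła, \emph{Bell-shaped sequences}. arXiv:2209.08641.

\bibitem{kw2} M.~Kwaśnicki, J.~Wszoła, \emph{Two-sided bell-shaped sequences}. arXiv:2404.11274.

\bibitem{pw} G.~Pólya, N.~Wiener, \emph{On the oscillation of the derivatives of a periodic function}. Trans. Amer. Math. Soc. 52 (1942), 249--256.

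\bibitem{ransford} T.~Ransford, \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.

\bibitem{ssv} R.~L.~Schilling, R.~Song, Z.~Vondraček, \emph{Bernstein Functions: Theory and Applications}, 2nd ed. De Gruyter, 2012.

\bibitem{widder} D.~V.~Widder, \emph{The Laplace Transform}. Princeton University Press, 1941.

\bibitem{wszola} J.~Wszoła, \emph{First passage locations for two-dimensional lattice random walks and the bell-shape}. arXiv:2501.14393.

\bibitem{wszola2} J.~Wszoła, \emph{Characterisation of first passage locations for two-dimensional lattice random walks}. arXiv:2611.19928.

\end{thebibliography}

\end{document}
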